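\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\cont}{\mathfrak c}
\newcommand{\ee}{\mathfrak e}
\newcommand{\dd}{\mathfrak d}
\newcommand{\AAC}{\mathrm A(\mathcal A)}
\newcommand{\PP}{\mathbb P}
\newcommand{\PS}{\mathbb S}
\newcommand{\BB}{\mathbb B}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\su}{\subseteq}

\title{The possible values of the additivity of almost continuous functions.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\AAC$ be the least size of a family of real functions that cannot be
translated, by adding a single function, into the class $\mathcal A$ of almost
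continuous functions. Ciesielski and Miller proved that $\cf(\AAC)>\cont$, and
that under CH this cardinal can be $2^\cont$ or any regular cardinal in the
interval $(\cont,2^\cont]$. We find all possible values of the triple
$(\cont,\AAC,2^\cont)$. There is exactly one further restriction: if $\cont$ is
singular, then $\AAC=\cont^+$.

We also compare $\AAC$ with its upper bound $\dd_\cont$. Starting from a strongly
unfoldable cardinal, we make $\cont$ weakly inaccessible and give
$\AAC\leq\dd_\cont\leq2^\cont$ arbitrary values of cofinality greater than
$\cont$. The proof yields Shelah's consistency result
$\mathrm{cov}(\mathcal M_\kappa)<\dd_\kappa$ for an inaccessible $\kappa$, with
singular values allowed and with supercompactness replaced by a hypothesis
compatible with $V=L$.
\end{abstract}

\section{Preliminaries.}

Our notation follows \cite{CM} and \cite{Je}. We do not distinguish a function
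from its graph, and $\cont=|\R|$. A function $f\colon\R\to\R$ is \emph{almost
continuous} if each open subset of the plane that contains $f$ also contains a
continuous function from $\R$ to $\R$. These functions form the class
$\mathcal A$, and the functions with the intermediate value property form the
class $\mathcal D$. For $\mathcal F\su\R^\R$ and for an infinite cardinal
$\kappa$ put
\begin{align*}
\mathrm A(\mathcal F)&=\min\{|F|\colon F\su\R^\R\ \&\
   \forall g\in\R^\R\ \exists f\in F\ \ f+g\notin\mathcal F\},\\
\ee_\kappa&=\min\{|F|\colon F\su\kappa^\kappa\ \&\
   \forall g\in\kappa^\kappa\ \exists f\in F\ \ |f\cap g|<\kappa\}.
\end{align*}
Suppose that $\kappa$ is regular. We call $f,g\in\kappa^\kappa$ \emph{eventually
different} if $|f\cap g|<\kappa$, and write $f\leq^*g$ if $f(\xi)\leq g(\xi)$ for
all large $\xi<\kappa$. The cofinality of $(\kappa^\kappa,\leq^*)$ is denoted by
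$\dd_\kappa$. Thus $\kappa<\ee_\kappa\leq\dd_\kappa\leq2^\kappa$. The partial
order $\Add(\kappa,\lambda)$ consists of the partial functions from
$\lambda\times\kappa$ to $\kappa$ of size less than $\kappa$.

Natkaniec \cite{Na} showed that $\cont<\AAC\leq2^\cont$ and asked for more
information about this cardinal. The following holds in ZFC.

\begin{theorem}[Ciesielski and Miller \cite{CM}]\label{thCM}
$\AAC=\mathrm A(\mathcal D)=\ee_\cont$ and $\cf(\AAC)>\cont$.
\end{theorem}

In the same paper they built models of CH in which $2^\cont$ is arbitrary and
$\AAC$ is either $2^\cont$ or a prescribed regular cardinal in
$(\cont,2^\cont]$. They left open whether $\AAC$ can be singular and smaller than
$2^\cont$. A positive answer, again under CH, is implicit in two later results.

\begin{theorem}[Cummings and Shelah \cite{CS}]\label{thCS}
Assume GCH. Let $\kappa$ be regular and uncountable, and let $\mu\leq\lambda$ be
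cardinals of cofinality greater than $\kappa$. Then some ${<}\kappa$-closed
$\kappa^+$-cc partial order forces $\dd_\kappa=\mu$ and $2^\kappa=\lambda$.
\end{theorem}

\begin{theorem}[Matet and Shelah {\cite[Section 4]{MS}}]\label{thMS}
If $\kappa$ is a successor cardinal, and $2^{<\kappa}=\kappa$ or
$\dd_\kappa<\kappa^{+\omega}$, then $\ee_\kappa=\dd_\kappa$.
\end{theorem}

We will settle the problem for every value of the continuum. The restrictions
listed so far turn out to be incomplete, since a singular continuum determines
$\AAC$ (Corollary~\ref{corSing}). After this is taken into account, every
remaining triple $(\cont,\AAC,2^\cont)$ is possible (Theorem~\ref{thTriples}).

In those of the resulting models where $\cont$ is regular we have
$\AAC=\dd_\cont$. Most of our work goes into prescribing these two cardinals
independently. The closest earlier result concerns a strongly inaccessible
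$\kappa$, for which Landver \cite{La} proved that $\ee_\kappa$ is the covering
number $\mathrm{cov}(\mathcal M_\kappa)$ of the $\kappa$-meager ideal. Shelah
\cite{Sh945}, using his theory of corrected iterations \cite{Sh1126}, showed that
for a supercompact $\kappa$ and regular $\mu,\nu$ with
$\kappa<\mu<\nu=\nu^\kappa$ one can force $\mathrm{cov}(\mathcal M_\kappa)=\mu$
and $\dd_\kappa=\nu$. He asked whether inaccessibility could replace
supercompactness. We do not go as far as that, but we will show that a strongly
unfoldable cardinal is enough, and that $\mu$ and $\nu$ need not be regular
(Theorems \ref{thQuad} and~\ref{thSep}). Corrected iterations will not be needed.

Strongly unfoldable cardinals were introduced by Villaveces \cite{Vi}. They remain
strongly unfoldable in $L$, and they are totally indescribable (see also
\cite{Jo}). In particular, such a cardinal $\kappa$ is
\emph{$\Pi^2_1$-indescribable}. This means that for all
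$U_1,\dots,U_n\su V_\kappa$, each $\Pi^2_1$ sentence true in
$(V_\kappa,\in,U_1,\dots,U_n)$ is true in the restriction of this structure to
some $V_\gamma$ with $\gamma<\kappa$. Here a $\Pi^2_1$ sentence consists of
universal third order quantifiers followed by a formula whose quantifiers are of
first or second order. We will need only one other property of these cardinals.

\begin{theorem}[Johnstone \cite{Jo}]\label{thJo}
If $\kappa$ is strongly unfoldable, then after a forcing of size $\kappa$ (a
lottery preparation) $\kappa$ is strongly unfoldable, and it remains so in every
further extension by a ${<}\kappa$-closed $\kappa^+$-cc partial order.
\end{theorem}

Section 2 deals with the singular continuum. In Section 3 we describe the
possible triples, and reduce the result on $\dd_\cont$ to a theorem about an
inaccessible cardinal. That theorem is proved in Section 4.

\section{$\AAC$ when the continuum is singular.}

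We use Shelah's theorem on the existence of scales \cite[Ch.~II]{ShCA}. For every
singular cardinal $\kappa$ it provides an increasing sequence
$\langle\lambda_i\colon i<\cf(\kappa)\rangle$ of regular cardinals above
$\cf(\kappa)$ with supremum $\kappa$, and functions
$s_\alpha\in\prod_i\lambda_i$ for $\alpha<\kappa^+$, with the following property:
for each $t\in\prod_i\lambda_i$ there is $\alpha$ such that $t(i)<s_\alpha(i)$
for all large $i$.

\begin{theorem}\label{thSing}
If $\kappa$ is singular, then $\ee_\kappa=\kappa^+$.
\end{theorem}

\begin{proof}
Splitting $\kappa$ into $\kappa$ sets of size $\kappa$ shows that
$\ee_\kappa>\kappa$. For the other inequality put $\kappa_i=\sup_{j<i}\lambda_j$.
Then $\kappa_i<\lambda_i$ and $\sup_i\kappa_i=\kappa$. For $\xi<\kappa$ let
$i(\xi)$ be the least $i$ with $\xi<\kappa_i$, and define
\[
f_\alpha(\xi)=s_\alpha(i(\xi))\qquad(\alpha<\kappa^+).
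\]
Given $g\in\kappa^\kappa$, let $t(i)=\sup(g[\kappa_i]\cap\lambda_i)$. Since
$\lambda_i$ is regular, $t(i)<\lambda_i$. Choose $\alpha$ and $i_0$ such that
$t(i)<s_\alpha(i)$ for all $i>i_0$. If $\xi\geq\kappa_{i_0}$ and $i=i(\xi)$, then
$i>i_0$, so $f_\alpha(\xi)$ lies strictly between $t(i)$ and $\lambda_i$. By the
definition of $t$, the value $g(\xi)$ does not. Hence
$|f_\alpha\cap g|\leq\kappa_{i_0}<\kappa$.
\end{proof}

Together with Theorem~\ref{thCM} this gives the new restriction.

\begin{corollary}\label{corSing}
If $\cont$ is singular, then $\AAC=\mathrm A(\mathcal D)=\cont^+$.\qed
\end{corollary}

\section{Forcing the values of $\AAC$.}

Our consistency results are the next two theorems.

\begin{theorem}\label{thTriples}
Assume GCH. For infinite cardinals $\kappa,\mu,\lambda$ the following are
equivalent.
\begin{itemize}
\item[\rm(i)] There is a forcing extension with the same cofinalities in which
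$\cont=\kappa$, $\AAC=\mu$ and $2^\cont=\lambda$.
\item[\rm(ii)] $\cf(\kappa)>\omega$, $\cf(\mu)>\kappa$, $\cf(\lambda)>\kappa$,
$\mu\leq\lambda$, and if $\kappa$ is singular then $\mu=\kappa^+$.
\end{itemize}
\end{theorem}

For instance, $\cont=\aleph_2$ is compatible with
$\AAC=\aleph_{\omega_3}<2^\cont$, whereas $\cont=\aleph_{\omega_1}$ implies
$\AAC=\aleph_{\omega_1+1}$ however large $2^\cont$ may be.

\begin{theorem}\label{thQuad}
Assume GCH. Let $\kappa$ be strongly unfoldable, and let $\mu\leq\nu\leq\lambda$
be cardinals of cofinality greater than $\kappa$. There is a forcing extension,
preserving all cardinals and cofinalities $\geq\kappa$, in which $\kappa$ is
weakly inaccessible and
\[
\cont=\kappa,\qquad\AAC=\mu,\qquad\dd_\cont=\nu,\qquad2^\cont=\lambda.
\]
\end{theorem}

All the conditions on $\mu$, $\nu$ and $\lambda$ are necessary. Some large
cardinal is necessary too: by Theorem~\ref{thMS}, a regular continuum with
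$\AAC<\dd_\cont<\cont^{+\omega}$ is weakly inaccessible.

The plan is to arrange the cardinals at $\kappa$ first, and to turn $\kappa$ into
the continuum afterwards. Layered extensions of this sort are familiar, and were
applied to $\ee_\kappa$ by Brendle, Brooke-Taylor, Friedman and Montoya
\cite[Section 4]{BBFM}.

\begin{lemma}\label{lemLayer}
Let $\kappa>\cont$ and $\lambda$ be infinite cardinals with
$\kappa^\omega=\kappa$ and $\lambda^\kappa=\lambda$. The partial order
$\PP=\Add(\omega_1,\lambda)\times\Add(\omega,\kappa)$ is $\cont^+$-cc, preserves
$\omega_1$, and forces $\cont=\kappa$ and $2^\kappa=\lambda$. If $\kappa$ is
regular, then in the extension
\begin{itemize}
\item[\rm(a)] every $g\in\kappa^\kappa$ is covered by a ground model family of
fewer than $\kappa$ functions from $\kappa$ to $\kappa$;
\item[\rm(b)] $\dd_\kappa$ has its old value, and $\ee_\kappa$ is at least its
old value.
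\end{itemize}
\end{lemma}

\begin{proof}
The chain condition follows from the $\Delta$-system lemma. The first factor adds
no countable sequences, and the second then adds $\kappa$ Cohen reals. So
$\omega_1$ is preserved and the new continuum is $\kappa^\omega=\kappa$. There
are $\lambda$ new subsets of $\omega_1$ and only $\lambda^\kappa$ nice names for
subsets of $\kappa$, so $2^\kappa=\lambda$.

Let $\kappa$ be regular. A name for an ordinal has at most $\cont<\kappa$
possible values, which gives (a). In particular each name for a member of
$\kappa^\kappa$ is forced to be bounded by a fixed old function, and so
$\dd_\kappa$ does not change.

Finally, let $\dot f_i$, $i<\theta$, be names for members of $\kappa^\kappa$,
where $\theta<\ee_\kappa$. We may take $\dot f_i$ to be a name in a complete
suborder $\PP_i$ of size $\kappa$, obtained by keeping $\kappa$ coordinates. For
$p\in\PP_i$ and $\xi<\kappa$ let $f_{i,p}(\xi)$ be a value which some extension
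of $p$ gives to $\dot f_i(\xi)$. As $\theta\cdot\kappa<\ee_\kappa$, some $g$
meets every $f_{i,p}$ in $\kappa$ points. No $p\in\PP_i$ can then force that $g$
and $\dot f_i$ differ everywhere above a given ordinal. Thus
$|g\cap\dot f_i|=\kappa$ is forced for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thTriples}]
That (i) implies (ii) follows from K\"onig's theorem, Theorem~\ref{thCM} and
Corollary~\ref{corSing}. Assume (ii). Notice that under CH the partial order of
Lemma~\ref{lemLayer} preserves all cofinalities.

If $\kappa$ is singular, apply Lemma~\ref{lemLayer} and Corollary~\ref{corSing}.

If $\kappa=\omega_1$, take the model of Theorem~\ref{thCS}. It satisfies CH, so
Theorems \ref{thCM} and \ref{thMS} give $\AAC=\dd_{\omega_1}=\mu$.

If $\kappa\geq\omega_2$ is regular, force first with $\Add(\kappa,\mu)$. This
preserves cofinalities, CH, and the equalities $\kappa^\omega=\kappa$ and
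$\lambda^\kappa=\lambda$, and it makes $2^\kappa=\mu$. A family of fewer than
$\mu$ members of $\kappa^\kappa$ is added by fewer than $\mu$ coordinates, and
the generic function at any other coordinate meets each of them in $\kappa$
points. So $\ee_\kappa=\dd_\kappa=\mu$. Now apply Lemma~\ref{lemLayer}. In the
final model $\cont=\kappa$, $2^\cont=\lambda$ and
$\mu\leq\ee_\cont\leq\dd_\cont=\mu$.
\end{proof}

For Theorem~\ref{thQuad} the first layer is supplied by the following result.

\begin{theorem}\label{thSep}
Let $\kappa$ be a strongly inaccessible cardinal which is
$\Pi^2_1$-indescribable in every ${<}\kappa$-closed $\kappa^+$-cc extension, and
assume GCH at all cardinals $\geq\kappa$. Let $\mu\leq\nu$ be cardinals of
cofinality greater than $\kappa$. Then there is a $\kappa^+$-cc forcing of size
at most $\nu$ which adds no sequences of ordinals of length less than $\kappa$
and forces
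\[
\ee_\kappa=\mu\quad\text{and}\quad\dd_\kappa=2^\kappa=\nu.
\]
Moreover, the extension contains a family $\mathcal E\su\kappa^\kappa$ of size
$\mu$ such that, given any $\kappa$ members of $\kappa^\kappa$, some member of
$\mathcal E$ is eventually different from all of them.
\end{theorem}

In this extension $\kappa$ is still strongly inaccessible, and so
$\mathrm{cov}(\mathcal M_\kappa)=\mu$.

\begin{proof}[Proof of Theorem~\ref{thQuad}]
The forcing of Theorem~\ref{thJo} has size $\kappa$, so it preserves cofinalities
above $\kappa$ and GCH from $\kappa$ on. Hence we may follow it by the forcing of
Theorem~\ref{thSep}. In the resulting model $\kappa$ is strongly inaccessible
and, by counting names, $\lambda^\kappa=\lambda$. Apply Lemma~\ref{lemLayer}.
Now $\cont=\kappa$ is weakly inaccessible, $2^\cont=\lambda$, $\dd_\cont=\nu$ and
$\ee_\cont\geq\mu$. By part (a) of the lemma, every $g\in\kappa^\kappa$ is
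eventually different from some member of $\mathcal E$. So
$\AAC=\ee_\cont=\mu$.
\end{proof}

\section{Consistency of $\ee_\kappa<\dd_\kappa$.}

It remains to prove Theorem~\ref{thSep}. We work in a model $V$ of its
hypotheses, and call a set \emph{small} if it has size less than $\kappa$.

We will add $\nu$ Cohen functions, followed by many eventually different
functions, and then discard all but $\mu$ of the latter. The difficulty is to
show that the functions we keep do not bound too many of the Cohen functions. The
ideas of passing to a subalgebra generated by some of the generics, and of
modifying generics over a small elementary submodel, come from Shelah
\cite{Sh945}. What is new is the choice of the subalgebra by a counting argument
(Lemma~\ref{lemTest}), and the reduction of the use of the large cardinal to the
reflection of one $\Pi^2_1$ sentence.

\medskip
We begin with the index set. Let $\Lambda=\mu^+$, let $C$ be a set of size $\nu$
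disjoint from $\Lambda$, and put $Q=C\cup\Lambda$. Since $\Lambda$ is regular,
$\Lambda>\kappa^+$ and $\Lambda^{\kappa^+}=\Lambda$, we can list
$[\Lambda]^{\leq\kappa^+}$ as $\langle Y_\alpha\colon\alpha<\Lambda\rangle$ so
that $Y_\alpha\su\alpha$ and each set occurs $\Lambda$ times. Let $\prec$ be the
least transitive relation on $Q$ such that $\beta\prec\alpha$ whenever
$\alpha\in\Lambda$ and $\beta\in C\cup Y_\alpha$. It is well founded. Write
$Q_\alpha=\{\beta\colon\beta\prec\alpha\}$. For $\alpha\in\Lambda$ we have
$C\su Q_\alpha$ and, by induction, $|Q_\alpha\cap\Lambda|\leq\kappa^+$.

Next we iterate the eventually different forcing $\PP^*$ of \cite{CM} along
$(Q,\prec)$, in the manner of \cite{CS}. The partial orders $\PS_X$, for $X\su Q$
downward closed, are defined by recursion. A \emph{promise} is a pair
$(\alpha,\dot e)$, where $\alpha\in\Lambda$ and $\dot e$ is an
$\PS_{Q_\alpha}$-name for a member of $\kappa^\kappa$. We identify $\dot e$ with
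the system of Boolean values $\|\dot e(\xi)=\zeta\|$. A condition in $\PS_X$ is a
pair $p=(s_p,E_p)$ such that
\begin{itemize}
\item $s_p$ is a small partial function from $X\times\kappa$ to $\kappa$, and
\item $E_p$ is a small set of promises $(\alpha,\dot e)$ with $\alpha\in X$.
\end{itemize}
The \emph{support} of $p$ is the set of $\alpha\in Q$ which occur as first
coordinates in $\dom(s_p)$ or in $E_p$. For conditions, and for functions defined
on subsets of $Q\times\kappa$, the symbol $\rest X$ means that only the first
coordinates in $X$ are kept. We put $q\leq p$ if $s_q\supseteq s_p$,
$E_q\supseteq E_p$, and
\[
q\rest Q_\alpha\Vdash\dot e(\xi)\neq s_q(\alpha,\xi)
\]
whenever $(\alpha,\dot e)\in E_p$ and
$(\alpha,\xi)\in\dom(s_q)\setminus\dom(s_p)$. Unions of conditions are taken in
each of the two components. Let $\PS=\PS_Q$. For a generic $G\su\PS$ put
$f^G=\bigcup_{p\in G}s_p$ and $f^G_\alpha(\xi)=f^G(\alpha,\xi)$. We drop the
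superscript when $G$ is understood, and write $\dot e[G]$ for the value of a name.

\begin{lemma}\label{lemBasic}
Let $G$ be $\PS$-generic over $V$.
\begin{itemize}
\item[\rm(a)] Each $\PS_X$ is a complete suborder of $\PS$, with projection
$p\mapsto p\rest X$.
\item[\rm(b)] The union of a small directed subset of $\PS$ is a lower bound for
it, and $\PS$ is $\kappa^+$-cc.
\item[\rm(c)] The domain of $f^G$ is $Q\times\kappa$. If $\alpha\in\Lambda$, then
$f^G_\alpha$ is eventually different from every member of
$\kappa^\kappa\cap V[G\cap\PS_{Q_\alpha}]$.
\item[\rm(d)] A condition $p$ belongs to $G$ if and only if $s_p\su f^G$ and
$f^G(\alpha,\xi)\neq\dot e[G](\xi)$ whenever $(\alpha,\dot e)\in E_p$ and
$(\alpha,\xi)\notin\dom(s_p)$.
\item[\rm(e)] For each small partial function $x$ from $Q\times\kappa$ to
$\kappa$ there is a generic filter $G^x\in V[G]$ such that $f^{G^x}$ agrees with
$x$ on $\dom(x)$ and with $f^G$ elsewhere. For each promise $(\alpha,\dot e)$
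there is a promise $(\alpha,\dot e^x)$, depending only on $\dot e$ and
$x\rest Q_\alpha$, such that $\dot e^x[G]=\dot e[G^x]$ for every $G$.
\item[\rm(f)] Each permutation of $C$ induces an automorphism of $\PS$ which
permutes the names $\dot f_c$, $c\in C$, accordingly and fixes $\dot f_\alpha$
for $\alpha\in\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Restriction preserves the order. If $q\in\PS_X$ and $q\leq p\rest X$, then
$q\cup p$ extends both $p$ and $q$, and its restriction to $X$ is $q$.

(b) Let $r$ be the union of a small directed set $H$. We check by induction on
$\alpha$ that, for all $p\in H$, the clauses of $r\leq p$ concerning promises at
$\alpha$ hold. Let $(\alpha,\dot e)\in E_p$ and
$(\alpha,\xi)\in\dom(s_r)\setminus\dom(s_p)$. Choose $q\in H$ with $q\leq p$ and
$(\alpha,\xi)\in\dom(s_q)$. Then $q\rest Q_\alpha$ forces the required
inequality, and $r\rest Q_\alpha\leq q\rest Q_\alpha$ by the induction
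hypothesis.

If $s_p$ and $s_q$ have the same restriction to the intersection of the supports
of $p$ and $q$, then $p\cup q$ extends $p$ and $q$. So the chain condition
follows from the $\Delta$-system lemma and $\kappa^{<\kappa}=\kappa$.

(c) Suppose that $(\alpha,\xi)\notin\dom(s_p)$. Using (a) and (b), extend $p$ on
$Q_\alpha$ so as to decide $\dot e(\xi)$ for all $(\alpha,\dot e)\in E_p$. Any
ordinal other than the decided values may now be entered at $(\alpha,\xi)$. The
second assertion holds because any promise can be added to any condition.

(d) The stated property of $p$ is clearly necessary. If it holds, choose $q\in G$
which forces it and has $s_q\supseteq s_p$. For every $r\leq q$ the condition
$(s_r,E_r\cup E_p)$ extends $r$ and, by (a), also $p$. Hence $p\in G$.

(e) Suppose that a permutation of $\kappa$ is attached, in $V$, to each point of
$d=\dom(x)$. By recursion we define automorphisms of the completions of the
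$\PS_X$ which commute with restrictions. It is enough to define them on the dense
set of $p\in\PS_X$ with $d\cap(X\times\kappa)\su\dom(s_p)$. Apply the given
permutations to the values of $s_p$ on $d$, and apply to the name in each promise
$(\alpha,\dot e)\in E_p$ the automorphism already defined for $Q_\alpha$. This
preserves the order in both directions, since an extension of $p$ makes new
entries only outside $d$.

To obtain $G^x$, attach to $(\alpha,\xi)\in d$ the transposition of
$f^G(\alpha,\xi)$ and $x(\alpha,\xi)$. By (b) this assignment is in $V$. The
filter $G^x\cap\PS_{Q_\alpha}$ is obtained in the same way from
$G\cap\PS_{Q_\alpha}$ and $x\rest Q_\alpha$. Thus $\dot e[G^x]$ is uniformly
definable in $V[G\cap\PS_{Q_\alpha}]$, which gives the name $\dot e^x$.

(f) A permutation of $C$, extended by the identity on $\Lambda$, is an
automorphism of $(Q,\prec)$.
\end{proof}

We now decide which functions to keep. For a map $\pi\colon J\to Q$ let
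$f_\pi\colon J\times\kappa\to\kappa$ be given by $f_\pi(j,\xi)=f(\pi(j),\xi)$. A
\emph{test} is a tuple $t=(J,J_0,\lhd,\varphi,w)$, where $J_0\su J\su\kappa$,
$\lhd$ is a binary relation on $J$, $\varphi$ is a formula of set theory, and
$w\in H(\kappa^+)$. There are $2^\kappa=\kappa^+$ tests. A \emph{realization} of
$t$ is a one-to-one map $\pi\colon J\to Q$ such that $\pi^{-1}[C]=J_0$ and
\[
\Vdash_\PS\ \text{``}H(\kappa^+)\models\varphi(\dot f_\pi,\check w)\text{''}.
\]
The letter $\Phi$ will always denote a function in $V$ from
$[\Lambda]^{\leq\kappa}$ to $[\Lambda]^{\leq\kappa^+}$. A realization $\pi$ is
\emph{$\Phi$-fast} if
\[
\Phi(\{\pi(i)\colon i\lhd j\}\cap\Lambda)\su Q_{\pi(j)}
\quad\text{for all }j\in J\setminus J_0.
\]

\begin{lemma}\label{lemTest}
There is $\Phi^*$ with the following property. If a test has a $\Phi^*$-fast
realization $\pi_0$, then for every $\Phi$ it has a $\Phi$-fast realization which
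agrees with $\pi_0$ on $J_0$.
\end{lemma}

\begin{proof}
For each test $t$ choose, if possible, $\Phi_t$ such that $t$ has no
$\Phi_t$-fast realization. Put $\Phi^*(Y)=\bigcup_t\Phi_t(Y)$, a set of size at
most $\kappa^+$. If $t$ has a $\Phi^*$-fast realization $\pi_0$, then $\Phi_t$ is
undefined. So, given $\Phi$, there is a $\Phi$-fast realization $\pi$ of $t$.
Since $|C|>\kappa$, some permutation of $C$ takes $\pi(j)$ to $\pi_0(j)$ for all
$j\in J_0$. By Lemma~\ref{lemBasic}(f), composing $\pi$ with it gives a
realization again, and this realization is still $\Phi$-fast.
\end{proof}

Fix such a $\Phi^*$, and let
\[
\Gamma=\{\alpha\in\Lambda\colon\Phi^*(Y)\su Q_\alpha\text{ for all }
Y\in[Q_\alpha\cap\Lambda]^{\leq\kappa}\}.
\]
As $(\kappa^+)^\kappa=\kappa^+$, each member of $[\Lambda]^{\leq\kappa}$ is
contained in some $Y\in[\Lambda]^{\leq\kappa^+}$ which is closed under $\Phi^*$
and under $\prec$-predecessors in $\Lambda$. For each of the $\Lambda$ many
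$\alpha$ with $Y_\alpha=Y$ we have $Q_\alpha=C\cup Y$, and so $\alpha\in\Gamma$.
Since $\mu^\kappa=\mu$, we can therefore choose $\Gamma_0\su\Gamma$ of size $\mu$
such that
\begin{equation}\label{eqDir}
\forall I\in[C\cup\Gamma_0]^{\leq\kappa}\ \ \exists\alpha\in\Gamma_0\ \
I\su Q_\alpha.
\end{equation}

For $I\su Q$ let $\BB_I$ be the complete subalgebra of the completion of $\PS$
generated by the values $\|\dot f_\alpha(\xi)=\zeta\|$ with $\alpha\in I$ and
$\xi,\zeta<\kappa$. A generic ultrafilter on a complete Boolean algebra is
determined by the generators it contains. So the value of a $\BB_I$-name at $G$
depends only on $f^G\rest I$. The forcing of Theorem~\ref{thSep} will be
$\BB_{C\cup\Gamma_0}$. Here is the main point.

\begin{lemma}\label{lemMain}
Let $I\in[C\cup\Gamma]^{\leq\kappa}$ and $c\in C\setminus I$, and let $\dot h$ be
a $\BB_I$-name for a member of $\kappa^\kappa$. Then
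$\Vdash_\PS\dot f_c\not\leq^*\dot h$.
\end{lemma}

\begin{proof}
Otherwise there are $p\in\PS$ and $\xi^*<\kappa$ such that
\begin{equation}\label{eqP}
(c,\xi^*)\notin\dom(s_p)\quad\text{and}\quad
p\Vdash\dot f_c(\xi^*)\leq\dot h(\xi^*).
\end{equation}
Let $a$ be the support of $p$ and let $\delta=|E_p|+\aleph_0$. For a large
regular $\chi$ take an elementary submodel $M$ of $H(\chi)$ of size $\kappa$ such
that $\kappa\su M$ and $\kappa,Q,\PS,I,c,p,\xi^*,\dot h\in M$.

Call $N$ \emph{suitable} if it is an elementary submodel of $M$ containing these
parameters and $\gamma=N\cap\kappa$ is an ordinal. This includes the case $N=M$,
$\gamma=\kappa$. Every small set belonging to a suitable $N$ is a subset of $N$.
In particular this applies to $a$, and to $s_r$ and $E_r$ for $r\in\PS\cap N$.
For a suitable $N$ we make three definitions, in which $z$ denotes a function
from $(I\cap N)\times\gamma$ to $\gamma$.
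\begin{itemize}
\item $z$ is \emph{$N$-extendible} if there is a directed set $H\su\PS\cap N$
such that some member of $H$ decides $\dot h(\xi^*)$, and the function
$\bigcup_{r\in H}s_r$ has domain $(Q\cap N)\times\gamma$ and extends $z$.
\item An \emph{$N$-rule} $B$ assigns to each $\alpha\in a\cap I\cap\Lambda$ and
each function $y\colon(I\cap N\cap Q_\alpha)\times\gamma\to\gamma$ a set
$B(\alpha,y)\su\gamma^\gamma$ of size at most $\delta$.
\item $z$ \emph{follows} $B$ if it agrees with $s_p$ where both are defined, and
$z(\alpha,\xi)\neq e(\xi)$ whenever $\alpha\in a\cap I\cap\Lambda$,
$e\in B(\alpha,z\rest Q_\alpha)$, $\xi<\gamma$ and $(\alpha,\xi)\notin\dom(s_p)$.
\end{itemize}
Let $\Sigma(N)$ be the statement that every $N$-rule is followed by some
$N$-extendible function.

Fix a bijection $b\colon\kappa\to M$. Using $b$ to index the members of
$\PS\cap M$ and $Q\cap M$, form a structure $\mathfrak M$ on $\kappa$ which
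records the finitely many objects used in these definitions: the sets
$\PS\cap M$ and $Q\cap M$ with their orders, the sets $I$ and $a\cap\Lambda$, the
set of conditions deciding $\dot h(\xi^*)$, the relation
$s_r(\alpha,\xi)=\zeta$, and the constants $p$ and $\delta$.

\medskip\noindent
\emph{Step 1. $\PS$ forces $\Sigma(M)$.}

By the chain condition and $\kappa\su M$, every generic filter meets each dense
set $D\in M$ inside $M$. Its intersection with $M$ is therefore directed.
Applying this to the filters $G^x$, we see that every function obtained from
$f^G\rest I$ by changing a small set of values is $M$-extendible in $V[G]$.

Once $I$ is identified with $b^{-1}[I]$, this property of $f^G\rest I$ is
expressed in $H(\kappa^+)$ by a formula $\varphi$ with parameter $\mathfrak M$.
Thus the inclusion of $I$ in $Q$ realizes the test
$(I,I\cap C,\prec,\varphi,\mathfrak M)$. It is $\Phi^*$-fast because
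$I\cap\Lambda\su\Gamma$. By Lemma~\ref{lemTest}, for every $\Phi$ there is
$\pi\colon I\to Q$ such that
\begin{itemize}
\item[(i)] $\pi$ is the identity on $I\cap C$ and maps $I\cap\Lambda$ into
$\Lambda$;
\item[(ii)] $\Phi(\pi[I\cap Q_\alpha]\cap\Lambda)\su Q_{\pi(\alpha)}$ for all
$\alpha\in I\cap\Lambda$;
\item[(iii)] it is forced that every function obtained from $\dot f_\pi$ by
changing a small set of values is $M$-extendible.
\end{itemize}

Let $\dot B$ be a name for an $M$-rule. We define the $\Phi$ to which this will
be applied. Given $Y\in[\Lambda]^{\leq\kappa}$, consider all triples
$(\alpha,\sigma,x)$ in which $\alpha\in a\cap I\cap\Lambda$, $\sigma$ maps
$I\cap Q_\alpha$ into $Y\cup(I\cap C)$, and $x$ is a small partial function from
$(I\cap Q_\alpha)\times\kappa$ to $\kappa$. There are at most $\kappa^+$ of them.
For each triple let $\dot y$ name the result of overwriting $\dot f_\sigma$ by
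$x$, and choose a nice name for a subset of $\kappa$ coding
$\dot B(\alpha,\dot y)$. This name involves at most $\kappa$ conditions. Let
$\Phi(Y)$ consist of the members of $\Lambda$ in the supports of all these
conditions, for all triples. Then $|\Phi(Y)|\leq\kappa^+$. If $\beta\in\Lambda$
and $\Phi(Y)\su Q_\beta$, then all the chosen names are $\PS_{Q_\beta}$-names.

Take $\pi$ satisfying (i)--(iii) for this $\Phi$, and work in $V[G]$ with
$B=\dot B[G]$. We define the rows $z(\alpha,\cdot)$, $\alpha\in I$, by recursion
on $\prec$, so that $z(\alpha,\cdot)$ differs from $f_{\pi(\alpha)}$ on a small
set. If $\alpha\notin a$ we make no change. If $\alpha\in a\cap C$ we only make
the row agree with $s_p$. Let $\alpha\in a\cap\Lambda$. Since $a$ is small,
$z\rest Q_\alpha$ differs from $f_\pi\rest Q_\alpha$ on a small set. By (i), (ii)
and the choice of $\Phi$,
\[
B(\alpha,z\rest Q_\alpha)\in V[G\cap\PS_{Q_{\pi(\alpha)}}].
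\]
So $f_{\pi(\alpha)}$ is eventually different from each of the at most $\delta$
members of this set. After a small number of changes it agrees with $s_p$ where
$s_p(\alpha,\cdot)$ is defined, and differs from all these functions at every
other point. Let $z(\alpha,\cdot)$ be the result. Then $z$ follows $B$, and it is
$M$-extendible by (iii).

\medskip\noindent
\emph{Step 2. There is a small suitable $N$ such that $\Sigma(N)$ holds in $V$
and in every $\PS$-generic extension.}

There is a club $D\su\kappa$ such that for $\gamma\in D$ the set $b[\gamma]$ is
suitable and meets $\kappa$ in $\gamma$. For $\gamma\in D\cup\{\kappa\}$ the
statement $\Sigma(b[\gamma])$ is expressed by one fixed $\Pi^2_1$ sentence over
$V_\gamma$ equipped with the restriction of $\mathfrak M$. Indeed, $y$, $z$, $H$
and the values of a rule are coded by subsets of $V_\gamma$, so the only third
order quantifier is the initial universal quantifier over rules. Add $D$ as a
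predicate, and add to the sentence the assertion that $D$ is nonempty and has no
bound among the ordinals.

By Lemma~\ref{lemBasic}(b), $\kappa$ is $\Pi^2_1$-indescribable in $V[G]$. So
Step 1 gives $\gamma\in D$ such that $\Sigma(N)$ holds in $V[G]$ for
$N=b[\gamma]$. As $2^\gamma<\kappa$ and $\PS$ adds no small subsets of $V$, the
quantifiers in $\Sigma(N)$ have the same range in $V$ and in all $\PS$-generic
extensions. Hence $\Sigma(N)$ holds in all these models.

\medskip\noindent
\emph{Step 3. The contradiction.}

Fix $N$ and $\gamma$ from Step 2. Let $\Delta=(Q\cap N)\times\gamma$, and let $T$
be the set of all functions from $\Delta$ to $\gamma+1$. Both sets are small.
Hence there is a condition $u$ with $\dom(s_u)=\Delta$ and
\[
E_u=\{(\alpha,\dot e^x)\colon(\alpha,\dot e)\in N\text{ is a promise and }
x\in T\}.
\]
Let $G$ be generic with $u\in G$. By Lemma~\ref{lemBasic}(d) and (e), for every
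$x\in T$ and every promise $(\alpha,\dot e)\in N$,
\begin{equation}\label{eqTail}
f^{G^x}(\alpha,\xi)=f^G(\alpha,\xi)\neq\dot e[G^x](\xi)
\quad\text{for }\gamma\leq\xi<\kappa.
\end{equation}

We extend each $z\colon(I\cap N)\times\gamma\to\gamma$ to a function
$\hat z\in T$ by recursion on $\prec$. Let $\alpha\in(Q\cap N)\setminus I$ and
$\xi<\gamma$. If $(\alpha,\xi)\in\dom(s_p)$, put
$\hat z(\alpha,\xi)=s_p(\alpha,\xi)$. Put $\hat z(c,\xi^*)=\gamma$. In the
remaining cases let $\hat z(\alpha,\xi)$ be the least ordinal not in
\[
\{\dot e[G^{\hat z}](\xi)\colon(\alpha,\dot e)\in E_p\}.
\]
This ordinal is below $\delta^+<\gamma$. The recursion is legitimate because, by
Lemma~\ref{lemBasic}(e), the displayed set depends only on
$\hat z\rest Q_\alpha$. For the same reason $\hat z\rest Q_\alpha$ depends only
on $z\rest Q_\alpha$, for every $\alpha\in Q\cap N$. We can therefore define an
$N$-rule by letting $B(\alpha,z\rest Q_\alpha)$ consist of the restrictions to
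$\gamma$ of the functions $\dot e[G^{\hat z}]$ with $(\alpha,\dot e)\in E_p$,
where all values $\geq\gamma$ are replaced by $0$. By $\Sigma(N)$, some
$N$-extendible $z$ follows $B$. Let $H$ witness that $z$ is $N$-extendible.

First we check, by Lemma~\ref{lemBasic}(d), that $p\in G^{\hat z}$. We have
$s_p\su\hat z$. Let $(\alpha,\dot e)\in E_p$ and $(\alpha,\xi)\notin\dom(s_p)$.
If $\xi\geq\gamma$, the required inequality is (\ref{eqTail}). If $\xi<\gamma$
and $\alpha\notin I$, it holds by the definition of $\hat z$. If $\xi<\gamma$ and
$\alpha\in I$, it holds because $z$ follows $B$ and $z(\alpha,\xi)<\gamma$. So
$p\in G^{\hat z}$, and (\ref{eqP}) gives
\begin{equation}\label{eqBig}
\dot h[G^{\hat z}](\xi^*)\geq\hat z(c,\xi^*)=\gamma.
\end{equation}

Next let $r$ be the union of $H$ and let $x=s_r$. Then $x\in T$ and $E_r\su N$,
so $r\in G^x$ by (\ref{eqTail}) and Lemma~\ref{lemBasic}(d). By
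Lemma~\ref{lemBasic}(b), $r$ extends a condition in $N$ which decides
$\dot h(\xi^*)$. The decided value belongs to $N$, and therefore
\begin{equation}\label{eqSmall}
\dot h[G^x](\xi^*)<\gamma.
\end{equation}

Both $x$ and $\hat z$ extend $z$, so $f^{G^x}\rest I=f^{G^{\hat z}}\rest I$. As
$\dot h$ is a $\BB_I$-name, it follows that $\dot h[G^x]=\dot h[G^{\hat z}]$.
This contradicts (\ref{eqBig}) and (\ref{eqSmall}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thSep}]
Let $\BB=\BB_{C\cup\Gamma_0}$. It inherits from $\PS$ the $\kappa^+$-cc and the
property of adding no short sequences. By the chain condition
$|\BB|\leq\nu^\kappa=\nu$, and $\BB$ is the union of the algebras $\BB_I$ with
$I\in[C\cup\Gamma_0]^{\leq\kappa}$. Let $G$ be $\PS$-generic, and let $W$ be the
corresponding $\BB$-generic extension. Then $2^\kappa\leq\nu$ in $W$, and each
subset of $\kappa$ in $W$ has a $\BB_I$-name for some such $I$.

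Put $\mathcal E=\{f_\alpha\colon\alpha\in\Gamma_0\}\in W$. A family of $\kappa$
members of $\kappa^\kappa$ in $W$ is coded by a subset of $\kappa$. By
(\ref{eqDir}) it belongs to $V[G\cap\PS_{Q_\alpha}]$ for some
$\alpha\in\Gamma_0$, and $f_\alpha$ is eventually different from all its members.
In particular $\ee_\kappa\leq\mu$ in $W$.

To see that $\ee_\kappa\geq\mu$ we may assume $\mu>\kappa^+$. A family in $W$ of
fewer than $\mu$ members of $\kappa^\kappa$ lies in $V[G\cap\PS_X]$ for some
downward closed $X\in V$ with $|X\cap\Lambda|<\mu$, because
$|Q_\alpha\cap\Lambda|\leq\kappa^+$ for all $\alpha$. Choose
$\alpha\in\Gamma_0\setminus X$. As in \cite{CM}, fix in $V$ a map
$\rho\colon\kappa\to\kappa$ all of whose fibers have size $\kappa$. Let $\dot g$
be an $\PS_X$-name for a member of $\kappa^\kappa$, let $p\in\PS$, and let $\xi$
be any ordinal below $\kappa$ with $(\alpha,\xi)\notin\dom(s_p)$. The set
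$X\cup Q_\alpha$ is downward closed and omits $\alpha$. Extend $p$ on this set so
as to decide $\dot g(\xi)$, say as $\zeta$, and to decide $\dot e(\xi)$ for all
$(\alpha,\dot e)\in E_p$. Some member of $\rho^{-1}(\zeta)$ can now be entered at
$(\alpha,\xi)$. By genericity, the function $\rho\circ f_\alpha\in W$ meets each
member of the given family in $\kappa$ points. Thus $\ee_\kappa=\mu$ in $W$.

Finally, consider $\BB$-names $\dot h_i$, $i<\theta$, for members of
$\kappa^\kappa$, where $\theta<\nu$. We may take $\dot h_i$ to be a
$\BB_{I_i}$-name with $I_i\in[C\cup\Gamma_0]^{\leq\kappa}$. Since
$\theta\cdot\kappa<\nu$, there is $c\in C\setminus\bigcup_{i<\theta}I_i$. By
Lemma~\ref{lemMain}, no $\dot h_i$ dominates $f_c\in W$. Hence
$\dd_\kappa=2^\kappa=\nu$ in $W$.
\end{proof}

We have not determined the exact consistency strength of the conclusion of
Theorem~\ref{thQuad}. The proof also leaves open whether $\AAC<\dd_\cont$ is
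possible when $\cont$ is the least weakly inaccessible cardinal.

\end{document}
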